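# A converse to the nondynamical r-matrix construction for the elliptic Calogero–Moser models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study many-body systems of any order with multiply periodic coefficients. Suppose that such a system has a Lax operator, of any size, which is linear in the momenta and has a numerical r-matrix. We prove that the system is invariant under a crystallographic reflection group whose quotient is a product of projective spaces. For a Hamiltonian $(p,p)+V(q)$ this leaves only the Calogero–Moser model of type $A$ and the Inozemtsev model, and it excludes all exceptional root systems. For the generic crystallographic Calogero–Moser systems it leaves only the groups $S_{n+1}$, $G(m,1,n)$ and $G(4,2,2)$. Each of these does carry a closed Poisson algebra.

**Mathematics Subject Classification:** 37J35, 70H06, 20F55.

## 1 Introduction

Krichever's Lax operator for the elliptic Calogero–Moser (CM) model has a dynamical r-matrix [1]. Hou and Yang removed the dynamical dependence by a gauge transformation, first for two particles [2] and then for any number [3]. The entries of their Lax operator span a finite-dimensional Poisson algebra, and the model becomes an elliptic top [4]. The construction is related to Hasegawa's L-operator [5], and it extends to the $BC_1$ model [6]. For $BC_n$, a dynamical r-matrix was obtained recently [7].

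It is natural to ask which other elliptic models admit such a structure. The answers known to us concern prescribed Lax operators. Fehér and Pusztai [8] described the numerical r-matrices in the gauge class of the standard rational and trigonometric operators. Forger and Winterhalder [9] found obstructions for operators built from Lie algebras and symmetric pairs. Such results leave open that some other Lax operator might succeed.

Here we prescribe neither the Lax operator nor the interaction. We assume no pair potential, no symmetry group and no Yang–Baxter equation. The results are as follows.

**I.** A numerical r-matrix forces a reflection symmetry belonging to a short list (Theorem 1).

**II.** This list determines which crystallographic CM systems, and which Hamiltonians $(p,p)+V(q)$, can have such an r-matrix. The list is exact for the closure of the Poisson algebra (Theorems 2 and 3).

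**III.** The models $G_2,F_4,E_6,E_7,E_8$ have no such Lax operator. For $N=3$ and $N\ge5$ particles the variables of [3,4] are essentially unique, and for $N=2$ there are exactly thirty closed algebras (Corollaries 1 and 2).

The proof ends with the classification of smooth quotients of abelian varieties in [10–12]. The Hamiltonians of types $A$ and $BC$ are known to be quadratic in generators of $sl(n+1)$ [3,4,13,14], and Sokolov [15] obtained classification results for flat operators of this kind in the plane. What is new here is that no other possibility exists, in any dimension and any order.

## 2 Review of the elliptic models and their Lax operators

Let $q\in\mathbb C^n$ and $\{p_i,q_j\}=\delta_{ij}$. Let $A=\mathbb C^n/\Gamma$ be an abelian variety. An *elliptic system* is a finite list $H_1,H_2,\dots$ of polynomials in $p$, with $\Gamma$-periodic meromorphic coefficients, satisfying three conditions.

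* **(H1)** The leading term of $H_j$ is a form $P_j(p)$ of degree $d_j\ge1$ with constant coefficients. The $P_j$ have no common zero $p\neq0$.
* **(H2)** $H_1$ has no term of degree $d_1-1$, and no nonzero constant vector field in $p$ annihilates $P_1$.
* **(H3)** No nonzero constant vector field in $q$ annihilates all the $H_j$.

Condition (H2) holds for $H_1=(p,p)+V(q)$, where $(\,,)$ is a nondegenerate form. Condition (H3) says that free coordinates, such as the centre of mass, have been removed.

A *nondynamical Lax operator* for the system is a square matrix $L(u)$ satisfying three conditions.

* **(L1)** Its entries are affine-linear in $p$, with coefficients meromorphic in $(u,q)\in\Sigma\times\mathbb C^n$. Here $\Sigma$ is a compact connected complex manifold, possibly a point.
* **(L2)** For some meromorphic $r$ independent of $p$ and $q$,
$$\{L_1(u),L_2(v)\}=[r_{12}(u,v),L_1(u)]-[r_{21}(v,u),L_2(v)].\tag{1}$$
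* **(L3)** Each $H_j$ is a polynomial of degree at most $d_j$ in the entries of $L$, taken at finitely many values of $u$.

In practice the $H_j$ are combinations of the traces $\operatorname{tr}L(u)^k$. The operators of [2,3] are of this kind, in the centre-of-mass frame and on a finite cover of the spectral torus.

A *closed algebra* for the system is a finite-dimensional Lie algebra $\mathfrak l\ni1$, under the Poisson bracket, of functions
$$\ell=X_\ell\cdot p+f_\ell$$
in which each $H_j$ is a polynomial of degree at most $d_j$. The vector field $X_\ell$ and the function $f_\ell$ are meromorphic on $\mathbb C^n$.

We next recall the CM systems of Etingof, Felder, Ma and Veselov [16]. Let an irreducible complex reflection group $G$ act on $A$, fixing the origin. There are commuting $G$-invariant integrals $H_1,\dots,H_n$ whose leading terms are the basic invariants of $G$. We number them so that $d_1$ is the lowest degree. Their poles lie on the reflection hypertori.

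Near a generic point of a hypertorus with stabilizer of order $m$, choose affine coordinates $(z,s)$ in which the stabilizer multiplies $z$ by roots of unity and fixes $s$. Let $(\pi,y)$ be the conjugate momenta. The integrals are sections of the classical spherical Cherednik algebra [16, §§3, 6]. Locally this means that
$$H_j=\sum_{mk+l+|\beta|\le d_j}a_{kl\beta}(z^m,s)\,h^k(z\pi)^ly^\beta,\qquad h=\prod_{i=1}^m\Big(\pi-\frac{c_i}{z}\Big),\qquad \sum_ic_i=0,\tag{2}$$
with holomorphic $a_{kl\beta}$. The *exponents* $c_i$ are the coupling constants of the hypertorus. For generic couplings they are distinct.

## 3 The structure imposed by a nondynamical r-matrix

**Lemma.** *The constant $1$ and the entries of a nondynamical Lax operator span a closed algebra.*

*Proof.* By (H1) and (L3), the vector fields of the entries span the tangent space at generic $q$.

Consider a component of the polar divisor of $L(v)$ which projects onto $\mathbb C^n$ and is not of the form $\Sigma'\times\mathbb C^n$. Near a generic point of it, write $L(v)=w^{-k}L_0$, where $w(v,q)=0$ is a reduced equation of the component and $L_0\not\equiv0$ on it. For generic $u$, the right side of (1) has a pole of order at most $k$ there. The left side is
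$$-k\,w^{-k-1}\{L(u),w\}\otimes L_0+O(w^{-k}).$$
Hence $\{L(u),w\}=0$ on the component. This gives $d_qw=0$ there, contrary to the choice of the component.

So the poles of $L$ in $u$ do not depend on $q$. Since $\Sigma$ is compact, $L$ is a finite sum $\sum_a\ell_a(p,q)M_a(u)$. By (1) the span of the entries is closed under the bracket. ∎

Compactness of $\Sigma$ is used only here. Any other dependence on $u$ is allowed, provided that the entries span a finite-dimensional space.

Below, $\Omega\subset\mathbb C$ is a lattice, and a *mirror* is the fixed hyperplane of an affine reflection.

**Theorem 1.** *Suppose that an elliptic system has a closed algebra $\mathfrak l$, for instance because it has a nondynamical Lax operator. Then there is a group $\Lambda$ of affine transformations of $\mathbb C^n$ with the following properties.*

1. *In suitable affine coordinates, $\Lambda$ is a direct product of groups of the types*
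   * (a) $\{x\in\Omega^{k+1}:\sum x_i=0\}\rtimes S_{k+1}$, *with $k\ge2$;*
   * (b) $\Omega^k\rtimes G(m,1,k)$, *with $k\ge1$, $m\in\{2,3,4,6\}$ and $e^{2\pi i/m}\Omega=\Omega$;*
   * (c) $\mathbb Z[i]^2\rtimes G(4,2,2)$, *with the action given in* [11].

   *The quotient $Y=\mathbb C^n/\Lambda$ is a product of projective spaces.*
2. *All $\ell\in\mathfrak l$, and hence all $H_j$, are $\Lambda$-invariant and holomorphic off the mirrors of $\Lambda$.*
3. *The map $\ell\mapsto X_\ell$ embeds $\mathfrak l/\mathbb C$ as a transitive algebra of holomorphic vector fields on $Y$. Near each point of $Y$ there is a meromorphic 1-form $\alpha$ such that, for all $\ell\in\mathfrak l$,*
$$\ell=X_\ell\cdot(p+\alpha)+(\text{a holomorphic function on }Y).\tag{3}$$

*Proof.* **Step 1. An integral equation for the momenta.** Let $\ell_a=X_a\cdot p+f_a$, $1\le a\le e$, be a basis of $\mathfrak l$. Comparing the terms of degree $d_j$ in $p$, we see that $P_j(p)$ is a form of degree $d_j$ in the $X_a\cdot p$, with constant coefficients. By (H1), $\mathbb C[p]$ is finite over $\mathbb C[P_1,P_2,\dots]$. So each $p_i$ satisfies an identity
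$$p_i^{\nu}+\sum_{\mu=1}^{\nu}Q_{i\mu}(X_1\cdot p,\dots,X_e\cdot p)\,p_i^{\nu-\mu}=0,\tag{4}$$
where $Q_{i\mu}$ is a form of degree $\mu$ with constant coefficients. In particular
$$|p|\le C\max_a|X_a\cdot p|,\tag{5}$$
with $C$ independent of $q$.

**Step 2. A map to a Grassmannian.** For generic $q$, let $\Phi(q)\subset\mathfrak l$ be the subspace of functions that vanish on the whole cotangent fibre at $q$. It has codimension $n+1$. This defines a meromorphic map $\Phi$ from $\mathbb C^n$ to a Grassmannian. Let $Y$ be the Zariski closure of its image. We regard $K=\mathbb C(Y)$ as a field of meromorphic functions on $\mathbb C^n$.

The Hamiltonian flow of $\ell$ permutes the cotangent fibres and acts linearly on $\mathfrak l$. So $\Phi$ carries $X_\ell$ to the vector field induced on the Grassmannian by $\operatorname{ad}\ell$, up to an overall sign. We denote this field by $X_\ell$ as well. Let $\mathcal G\subset GL(\mathfrak l)$ be the smallest algebraic group whose Lie algebra contains $\operatorname{ad}\mathfrak l$. It is connected, consists of automorphisms of $\mathfrak l$, fixes $1$ and preserves $Y$.

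Order the basis so that $X_1,\dots,X_n$ are generically independent. Then
$$\ell_a=k_{a0}+\sum_{b\le n}k_{ab}\,\ell_b,\tag{6}$$
where the $k$'s are affine coordinates on the Grassmannian and belong to $K$. Define $\alpha$ by $\ell_b=X_b\cdot(p+\alpha)$ for $b\le n$.

Let $\bar K$ be the field of meromorphic functions on $\mathbb C^n$ that are algebraic over $K$. We claim that $\mathbb C(A)\subset\bar K$.

Substitute into (4) the covectors dual to $X_1,\dots,X_n$. For them $X_a\cdot p\in K$, so their components lie in $\bar K$. Hence the components of the $X_b$ lie in $\bar K$.

By (6), $H_1$ is a polynomial in $\eta=p+\alpha$ with coefficients in $\bar K$. Write it as $P_1(\eta)+F(\eta)+\cdots$, with $F$ of degree $d_1-1$. Condition (H2) gives
$$\sum_i\alpha_i\,\frac{\partial P_1}{\partial p_i}=-F,\tag{7}$$
and this linear system determines $\alpha$ uniquely. So the $\alpha_i$, and therefore all coefficients of all $H_j$, lie in $\bar K$.

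The $X_a$ preserve $K$, hence also $\bar K$. The $\partial_i=\partial/\partial q_i$ are $\bar K$-linear combinations of the $X_b$, so they preserve $\bar K$ too. Thus $K_0=\bar K\cap\mathbb C(A)$ is stable under the $\partial_i$ and contains the coefficients of the $H_j$.

The rational vector fields on $A$ that annihilate $K_0$ form a $\mathbb C(A)$-vector space stable under $[\partial_i,\cdot\,]$. Its reduced echelon basis must therefore have constant entries. By (H3) this space is zero. So $K_0$ has transcendence degree $n$, which proves the claim.

**Step 3. $Y$ is a flag variety of dimension $n$.** Consider pairs $(Z,E)$, where $Z$ is an irreducible projective $\mathcal G$-variety and $E$ is a finite extension of $\mathbb C(Z)$. The vector fields $X_a$ on $Z$ extend uniquely to derivations of $E$. Call the pair *admissible* if $E\supset\mathbb C(A)$ and the $\partial_i$ have extensions to derivations of $E$ for which (4) holds with $p=df$, for all $f\in E$. Necessarily $\dim Z\ge n$.

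By Step 2 there is an admissible pair with $Z=Y$. For $E$ we take the field generated by $K$, $\mathbb C(A)$ and the components of the $X_b$.

Suppose that $(Z,E)$ is admissible and that $\mathcal G$ is not transitive on $Z$. Blow up a closed orbit and normalize. A component $Z'$ of the preimage of the orbit is a prime divisor, and it is invariant because $\mathcal G$ is connected. Let $O\subset E$ be a valuation ring above $Z'$, with maximal ideal $\mathfrak m$.

At a generic point, the normalization in $E$ has the local form $(w,s)\mapsto(w^\rho,s)$. A vector field tangent to $Z'$ therefore lifts to a regular field tangent to $w=0$. So the $X_a$ preserve $O$ and $\mathfrak m$. By (4) with $p=df$, the $\partial_i$ also preserve $O$ and $\mathfrak m$.

The valuation has a centre $B\subset A$. The $\partial_i$ preserve the local ring of $B$ and its maximal ideal, so all constant vector fields are tangent to $B$. Hence $B=A$, and $\mathbb C(A)$ embeds in $O/\mathfrak m$. Reducing (4) modulo $\mathfrak m$, we find that $(Z',O/\mathfrak m)$ is admissible.

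Starting from $Y$ and repeating this, we reach an admissible pair in which $Z$ is homogeneous. Let $\mathcal S$ be a maximal connected semisimple subgroup of $\mathcal G$. The derived algebra of $\operatorname{Lie}\mathcal G$ lies in $\operatorname{ad}\mathfrak l$ [17, §7], so $\operatorname{Lie}\mathcal S\subset\operatorname{ad}\mathfrak l$. By Borel's fixed point theorem, the radical of $\mathcal G$ acts trivially on $Z$. Thus $\mathcal S$ is transitive on $Z$, and its vector fields have rank $\dim Z\ge n$.

Passing to an invariant divisor of a birational model cannot increase the generic rank. So the vector fields of $\mathcal S$ have generic rank at least $n$ on $Y$. At $\Phi(q)$ they lie in the image of $d\Phi$, which has dimension at most $n$. It follows that $\Phi$ maps a neighbourhood of a generic point into a single $\mathcal S$-orbit of dimension $n$. Hence $\dim Y=n$.

No reduction step can then have occurred, since it would have lowered the dimension below $n$. So $Y$ is homogeneous under $\mathcal S$. In particular $Y$ is smooth and simply connected.

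**Step 4. $\Phi$ is a quotient map.** Now $K$ is algebraic over $\mathbb C(A)$, so each of its elements has finitely many $\Gamma$-translates. Hence $\Phi$ is periodic under a sublattice $\Gamma'$ of finite index.

Fix a Hermitian metric on the compact manifold $Y$. The $X_a$ are bounded on $Y$. Applying (5) to pull-backs of covectors shows that $d\Phi$ is uniformly bounded off an analytic subset. So $\Phi$ extends holomorphically to $\mathbb C^n$.

The morphism $\mathbb C^n/\Gamma'\to Y$ is generically finite, so it pulls an ample divisor back to a big one. A big divisor on an abelian variety is ample. The morphism is therefore finite.

Let $\Phi(q)=\Phi(q')$ be a generic point of $Y$. Let $\gamma$ be the local biholomorphism with $\gamma(q)=q'$ and $\Phi\gamma=\Phi$. It preserves the $X_a$, and hence the $P_j$. The group of linear maps that preserve all $P_j$ is finite, because the map $p\mapsto(P_j(p))_j$ has finite fibres. So $d\gamma$ is constant and $\gamma$ is affine.

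Let $\Lambda$ be the group of affine transformations $\gamma$ with $\Phi\gamma=\Phi$. Its translations form a lattice $\Gamma''\supset\Gamma'$, and its linear parts form a finite group $W$. We have shown that the finite map $\mathbb C^n/\Lambda\to Y$ is birational. Since $Y$ is smooth, it is an isomorphism.

**Step 5. Conclusion.** The group $\Lambda$ preserves $K$ pointwise and preserves the $X_a$. By the uniqueness in (7) it preserves $\alpha$, and hence every $\ell$.

Regard a point of $Y$ as a subspace $\mathfrak n\subset\mathfrak l$. For generic $\mathfrak n$ we have $1\notin\mathfrak n$, and $\mathfrak n\oplus\mathbb C1$ is the set of $\ell$ for which $X_\ell$ vanishes at that point. Both statements are $\mathcal G$-invariant, so they hold on all of $Y$.

Consequently, wherever $X_1,\dots,X_n$ form a frame on $Y$, the coefficients in (6) are holomorphic. Such a frame can be chosen at any point, and this proves (3). If $X_\ell=0$, then $\ell$ is holomorphic on $Y$ and hence constant. This proves statement 3.

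Since $Y$ is smooth, $\Phi$ is a local isomorphism off the mirrors. There the $X_a$ and $F$ are holomorphic in $q$, and by (7) so is $\alpha$. This proves statement 2.

For statement 1 we use two published results.

* Let a finite group act faithfully and without translations on a complex torus, with smooth quotient. The subgroup generated by the elements that have fixed points has a common fixed point, and the quotient group acts freely on the corresponding quotient of the torus [12, Theorem 1.1].
* Let a finite group act on an abelian variety, fixing the origin, with finite fixed locus and smooth quotient. Then the pair is a direct product of pairs of types (a), (b), (c), each with quotient a projective space [10, Theorems 1.1 and 2.7; 11].

Apply these to $\Lambda/\Gamma''$ acting on $\mathbb C^n/\Gamma''$. Since $Y$ is simply connected, the first result gives a common fixed point for the whole group. The fixed locus is finite because $Y$ has no holomorphic 1-forms. The second result now gives statement 1. ∎

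## 4 The relation with the CM models

Suppose that the quotient $Y$ is $\mathbb P^n$, with homogeneous coordinates $\theta_0,\dots,\theta_n$. Let $\delta_D(\theta)=0$ be the components $D$ of the branch divisor. For any constants $\kappa_D$, put
$$S_{ab}=\Big(\theta_a\frac{\partial}{\partial\theta_b}\Big)\cdot p-\sum_D\kappa_D\,\frac{\theta_a}{\delta_D}\frac{\partial\delta_D}{\partial\theta_b}.\tag{8}$$
These are the symbols of the operators $\theta_a\partial/\partial\theta_b$ conjugated by $\prod\delta_D^{\kappa_D}$. They satisfy
$$\{S_{ab},S_{cd}\}=\delta_{bc}S_{ad}-\delta_{ad}S_{cb}.$$
In each affine chart they are affine-linear in $\eta=p-\sum\kappa_D\,d\log\delta_D$, with polynomial coefficients. We write $\mathfrak l_\kappa$ for the span of $1$ and the $S_{ab}$.

**Theorem 2.** *Let $H_1,\dots,H_n$ be the CM integrals of $(A,G)$.*

1. *Suppose that the exponents of each hypertorus are distinct. If the system has a nondynamical Lax operator, or merely a closed algebra, then $G$ is $S_{n+1}$, $G(m,1,n)$ or $G(4,2,2)$.*
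2. *Conversely, let $(A,G)$ be one of the pairs (a), (b), (c). For all couplings, each $H_j$ is a polynomial of degree at most $d_j$ in the variables (8). Here $\kappa_D=c_1/m$, where $c_1$ is any exponent of a hypertorus over $D$.*

*Proof.* (1) We first check (H2) and (H3). The polynomial $h$ has no term of degree $m-1$. So by (2), the part of $H_1$ of degree $d_1-1$ has no poles. It is therefore a $G$-invariant polynomial with constant coefficients, and it vanishes because $d_1\ge2$ is the lowest degree. The rest of (H2) follows from irreducibility.

Put $\xi=z\pi$ and $\upsilon=zy$. By (2), $R_j=z^{d_j}H_j$ is a polynomial in $(\xi,\upsilon)$ with leading term $P_j(\xi,\upsilon)$ and with coefficients holomorphic at $z=0$. Its value at $z=0$ is obtained from $P_j$ by replacing $\xi^m$ with $\prod_i(\xi-c_i)$.

By (H1) we may choose $j$ with $P_j(1,0)\ne0$, and then $d_j=mk$ for some integer $k$. The $c_i$ are not all zero, so $H_j$ has a pole on the hypertorus. Since the hypertori have normals spanning the whole space, (H3) holds.

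Theorem 1 now applies. The group $W$ of linear parts of $\Lambda$ preserves the basic invariants, so $W\subset G$. Take a reflecting hyperplane of $G$, with stabilizer of order $m$. The stabilizer in $\Lambda$ of a generic point of it has order $m'$ dividing $m$, and $(t,s)=(z^{m'},s)$ are local coordinates on $Y$.

By (3), every $H_j$ is a polynomial in $\eta=p+\alpha$ with coefficients holomorphic in $(t,s)$. Fix a generic $s$, fix the components $(\eta_t,\eta_s)$, and let $z\to0$. Then all $H_j$ and their $\eta_t$-derivatives stay bounded, so all $R_j$ tend to zero. By (H1), $(\xi,\upsilon)$ stays bounded, and along a sequence it tends to $(c_i,0)$ for some $i$.

We have $\partial/\partial\eta_t=m'z^{m'}\partial/\partial\xi$. For the index $j$ chosen above, this gives
$$\frac{\partial^kH_j}{\partial\eta_t^k}=m'^{\,k}z^{(m'-m)k}\,\frac{\partial^kR_j}{\partial\xi^k},\qquad \frac{\partial^kR_j}{\partial\xi^k}\longrightarrow k!\,P_j(1,0)\prod_{l\ne i}(c_i-c_l)^k\neq0 .$$
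Boundedness forces $m'=m$. So $W$ contains all reflections of $G$, and $W=G$. As $G$ is irreducible, $\Lambda$ has a single factor.

(2) Near a generic point of $D$ use the coordinates $(t,s)=(z^m,s)$, and let $\eta=p-\sum\kappa_D\,d\log\delta_D$. Then
$$\pi-\frac{c_1}{z}=mz^{m-1}\eta',$$
where $\eta'-\eta_t$ and $y-\eta_s$ are holomorphic on $Y$. Hence
$$z\pi=c_1+mt\eta',\qquad h=m\eta'\prod_{i\ge2}(z\pi-c_i).$$
By (2), in each affine chart $H_j$ is a polynomial of degree $d_j$ in $\eta$. Its coefficients are holomorphic outside a set of codimension two, and so everywhere.

The leading part of such a polynomial, of degree $d$, is a global section of $\operatorname{Sym}^dT_{\mathbb P^n}$. By the Euler sequence, this section is a form of degree $d$ in the vector fields $\theta_a\partial/\partial\theta_b$. Subtract the same form in the $S_{ab}$ and use induction on $d$. ∎

We turn to Hamiltonians of physical form. Let $\wp$ be the Weierstrass function of $\Omega$, and let $\omega_0=0,\omega_1,\omega_2,\omega_3$ be the half-periods.

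**Theorem 3.** *Let $H_1=(p,p)+V(q)$ be the first member of an elliptic system that has a nondynamical Lax operator, or merely a closed algebra. Then, in suitable affine coordinates and up to an additive constant, $H_1$ is a sum of Hamiltonians in separate sets of variables. Each summand is a nonzero multiple of one of*
$$\sum_{i=1}^{k+1}p_i^2+g\sum_{i<j}\wp(q_i-q_j),\qquad \sum q_i=\sum p_i=0,\tag{9}$$
$$\sum_{i=1}^kp_i^2+g\sum_{i<j}\big(\wp(q_i-q_j)+\wp(q_i+q_j)\big)+\sum_{i=1}^k\sum_{\nu=0}^3g_\nu\,\wp(q_i+\omega_\nu).\tag{10}$$
*If $\Lambda$ has one factor, then $\mathfrak l\subset\mathfrak l_\kappa$. The constants $\kappa_D$ satisfy $V=-4\kappa_D^2/z^2+O(1)$, where $z$ is the unit normal coordinate of a mirror over $D$.*

*Conversely, every such sum with a nonzero coupling in each summand belongs to an elliptic system with a closed algebra.*

*Proof.* The group $W$ preserves $(p,p)$, so this form is an orthogonal sum of invariant forms on the factors. Type (c), and type (b) with $m>2$, contain scalar matrices of order greater than two and preserve no such form. Only (a), and (b) with $m=2$, remain.

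By Theorem 1, $V$ is $\Lambda$-invariant and holomorphic off the mirrors. Near a generic point of a mirror take orthonormal coordinates $(z,s)$, and put $t=z^2$ and $\eta=p+\alpha$. Then
$$H_1=4t(\eta_t-\alpha_t)^2+(\eta_s-\alpha_s,\eta_s-\alpha_s)+V .$$
By (3), this polynomial in $\eta$ has coefficients holomorphic in $(t,s)$. Therefore $t\alpha_t$, $\alpha_s$ and $V+4t\alpha_t^2$ are holomorphic.

For the frame that defines $\alpha$, and $\ell=\{\ell_a,\ell_b\}$, we have
$$d\alpha(X_a,X_b)=X_af_b-X_bf_a-\alpha(X_\ell)=\ell-X_\ell\cdot\eta .$$
This is holomorphic by (3). So the residue of $\alpha_t$ is a constant $-\kappa_D$ along $D$, and $V+4\kappa_D^2/z^2$ is holomorphic.

In type (a) the mirrors form a single $\Lambda$-orbit, that of $q_i=q_j$. In type (b) with $m=2$ they are the orbit of $q_i=\pm q_j$ and the four orbits of $q_i=\omega_\nu$. Subtract from $V$ the potentials (9) and (10) with the same polar parts. The difference is periodic and holomorphic outside a set of codimension two, so it is constant.

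Now let $Y=\mathbb P^n$ and $\ell\in\mathfrak l$. Subtract from $\ell$ a linear combination of the $S_{ab}$ with the same vector field. The result is a function on $Y$. It has no polar divisor, because $\alpha+\sum\kappa_D\,d\log\delta_D$ is holomorphic at the generic point of each $D$. So it is constant, and $\mathfrak l\subset\mathfrak l_\kappa$.

Finally, (9) and (10) are the quadratic CM integrals of the pairs (a) and (b) with $m=2$ [16]. The converse follows by applying Theorem 2(2) to each summand. ∎

**Corollary 1.** *Let $\Delta$ be a root system of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$. Let*
$$H=(p,p)+\sum_{\beta\in\Delta_+}g_\beta\,\wp_\beta(\beta\cdot q),\qquad g_\beta\ne0,$$
*be its twisted or untwisted elliptic CM Hamiltonian. No elliptic system with $H_1=H$ has a nondynamical Lax operator.*

*Proof.* Each hyperplane $\beta\cdot q=0$ is a pole of $H$, and hence a mirror of $\Lambda$. The reflections of $\Lambda$ are orthogonal, so $W$ contains the Weyl group of $\Delta$ and is irreducible. By the first paragraph of the preceding proof, $|W|\le2^nn!$. The five Weyl groups violate this bound:

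| | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| order | 12 | 1152 | 51840 | 2903040 | 696729600 |
| $2^nn!$ | 8 | 384 | 46080 | 645120 | 10321920 |

∎

The Lax operators of [18] have the form $\operatorname{diag}(\mu\cdot p)+B(q,u)$, with $\mu$ running over a Weyl orbit. Together with $H$, the traces of their powers give an elliptic system. So for these root systems no gauge transform of them can satisfy both (L1) and (L2).

**Corollary 2.** *Let $H_1$ be the $N$-particle Hamiltonian (9), with $N=k+1$ and $g\neq0$.*

1. *If $N=3$ or $N\ge5$, the entries of every nondynamical Lax operator lie in one of two fixed algebras $\mathfrak l_{\kappa}$, $\mathfrak l_{-\kappa}$. These are exchanged by $p\mapsto-p$.*
2. *If $N=2$, the system consisting of $H_1$ has exactly thirty closed algebras.*

*Proof.* (1) As in Corollary 1, $W$ is irreducible. The polar hyperplanes of $V$ have $k(k+1)/2$ directions. In type (b) with $m=2$, a nonempty invariant set of mirrors has $k$, $k(k-1)$ or $k^2$ directions. These numbers match only for $k=1$ or $k=3$.

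So $\Lambda$ is of type (a), and all its mirrors are polar. It is generated by the orthogonal reflections in them, and is therefore determined by $V$. Theorem 3 determines $\kappa$ up to sign.

(2) Put $x=q_1-q_2$. The pole $x=0$ is a mirror, so $\Lambda$ consists of the maps $x\mapsto\pm x+\omega$ with $\omega$ in some lattice $\Omega'$. Invariance of $V$ gives $\Omega'\subset\Omega$. Since every pole is a mirror, $2\Omega\subset\Omega'$.

There are five such lattices, of indices $1,2,2,2,4$ in $\Omega$. The index is the number of $\Lambda$-orbits of poles. On each such orbit $\kappa_D$ has two possible values, and on the other mirrors it is zero.

A transitive algebra of vector fields on $\mathbb P^1$ is all of $sl_2$, so $\mathfrak l=\mathfrak l_\kappa$. Every choice occurs by Theorem 2(2), since $H_1$ is a case of (10) for each $\Omega'$. Different choices give different algebras. The total is $2+3\cdot4+16=30$. ∎

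The exception $N=4$ reflects the coincidence $A_3=D_3$, which makes (9) a special case of (10).

## Summary

A numerical r-matrix of the kind found in [2,3] forces the configuration space, modulo a hidden reflection group, to be a product of projective spaces. This rules out the exceptional root systems for Lax operators of every size satisfying (L1)–(L3). It also shows that, for $N=3$ and $N\ge5$, all such operators for the CM model are linear in the $sl_N$ variables of [3,4], up to reversal of the momenta.

Our conditions are necessary for a numerical r-matrix, and the resulting list is exact for closed Poisson algebras. The r-matrices themselves are known for type $A$ and for $BC_1$ [2–4,6]. We have not constructed them for the other members of the list. Lax operators that are nonlinear in the momenta, and the rational and trigonometric limits, lie outside our hypotheses.
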